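\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\GC}{G_{\mathbb{C}}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\MG}{\widehat{M(G)}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bM}{\mathbf{M}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Ass}[Thm]{Assumption}
\numberwithin{equation}{section}

\begin{document}

\title{The Ney--Spitzer Theorem for Non-Tracial\\ Quantum Random Walks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\sc Abstract:}
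We determine the Martin boundary of quantum random walks on the dual of a compact connected Lie group $G$, with no invariance assumption on the increment. For an irreducible walk with a drift or a killing and with exponential moments, we find the exact asymptotics of the Green operator, uniformly over all irreducible representations. We deduce that the Martin boundary is a classical sphere of dimension $\dim G-1$, all of whose points are minimal. Then we show that the Martin boundary of every transient walk of finite range, irreducible or not, is the quotient by $G$ of the unit sphere of an affine orbit closure. This covers centered walks, space-time walks, and the Markov chains attached to compact Gelfand pairs.

\bigskip

{\sc R\'esum\'e :}
Nous d\'eterminons la fronti\`ere de Martin de marches al\'eatoires quantiques sur le dual d'un groupe de Lie compact connexe $G$, sans hypoth\`ese d'invariance. Sous les hypoth\`eses de Ney et Spitzer, nous donnons un \'equivalent de l'op\'erateur de Green, et la fronti\`ere est une sph\`ere de dimension $\dim G-1$ dont tous les points sont minimaux. Pour toute marche transiente \`a port\'ee finie, c'est le quotient par $G$ de la sph\`ere unit\'e d'une adh\'erence d'orbite.

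\section{Introduction}

The theorem of Ney and Spitzer \cite{NS} concerns random walks on $\mathbb{Z}^n$ with a drift and exponential moments. It gives the asymptotics of the Green function in every direction, and shows that the Martin boundary is a sphere, parametrized by the harmonic exponentials.

The lattice $\mathbb{Z}^n$ is the dual of a torus, and Biane \cite{B1} replaced the torus by a compact group $G$. A random walk is then given by a positive form $\mu$ on the von Neumann algebra of $G$, and its Martin compactification is a noncommutative $C^*$-algebra. Biane proved that the minimal harmonic elements are still exponentials \cite{B2}, and obtained a Ney--Spitzer theorem for tracial walks on the dual of $SU(2)$ \cite{B3}. Collins \cite{C} defined the Martin boundary of walks which are tracial up to an exponential factor, and showed that their minimal harmonic elements form a sphere. He also computed the Martin boundary of the restriction to the center of the simplest walk on the dual of a special unitary group, and asked for a generalization of \cite{B3}. The expected answer, a sphere in the dual of the Lie algebra, is spelled out in \cite{INT}. Martin boundaries of several discrete quantum groups are known as well \cite{NT,VV,MN}, for increments invariant under the adjoint action.

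Invariance is a severe restriction: for instance, a tracial state never has a drift when $G$ is semisimple. It is also what makes the computations possible. For a tracial walk the Green operator is a scalar in each irreducible representation, and Weyl's formula reduces it to a walk on a lattice. In general it is a matrix of growing size, whose eigenvalues may lie on different exponential scales, and no classical Markov chain is available.

In this paper we remove the invariance assumption. Our main result (Theorem \ref{main}) is the Ney--Spitzer theorem on the dual of any compact connected Lie group, under the hypotheses of Ney and Spitzer and no others. Let $n=\dim G$, and let $E$ be the set of positive harmonic exponentials. We show that the block $\bu_x$ of the Green operator in the irreducible representation $x$ satisfies
\begin{equation*}
\bu_x^{-1}\sim\frac{|x|^{n-1}}{\dim x}\int_E a_x\,d\sigma(a)\qquad(x\to\infty),
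\end{equation*}
for an explicit measure $\sigma$. The equivalence holds for the order of positive matrices, and $x$ may stay on the walls of the Weyl chamber or approach them in any way. It follows that the Martin boundary is the commutative algebra $C(E)$. The Gauss map of $E$ in the symmetric space $\GC/G$ identifies it with the sphere of directions. To our knowledge this is new already for $SU(2)$.

Our second result (Theorem \ref{finite}) gives the Martin boundary of every transient walk of finite range, with no further hypothesis. It is again commutative and minimal, but it is now built from an orbit closure, which may be singular. Theorem 4.1 of \cite{C} is a special case.

Both proofs start from one observation: the Green function $(1-\mu(z\zeta^*))^{-1}$ is a reproducing kernel on a domain of $\GC$, and the Martin kernels act as Toeplitz operators. For Theorem \ref{main} we compare a high power of this kernel with a Bergman kernel, by the method of Kerzman--Stein and Ligocka \cite{KS,L} and the formulas of Berndtsson--Andersson \cite{BA,A}. We then lower the exponent with the Casimir operator. This proof uses only classical tools. The use of tubes in a complexification to study eigenfunction expansions goes back to Boutet de Monvel \cite{BdM}. A different link between boundaries of classical random walks and Toeplitz algebras is due to Dor-On \cite{Do}.

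For Theorem \ref{finite}, the observation reduces the commutativity of the Martin boundary to a case of Arveson's essential normality conjecture \cite{Ar}. We use as a black box its recent solution, by Bruce and Dor-On \cite{BD} and Ding, Fang and Tang \cite{DFT1} for homogeneous ideals, and by Ding, Fang and Tang \cite{DFT2} in general. Theorem \ref{main} does not depend on these preprints.

Section \ref{reminders} fixes the notation. In Section \ref{theory} we define the Martin boundary of a non-tracial walk and describe the set $E$. Section \ref{ns} contains the Ney--Spitzer theorem. Section \ref{range} deals with walks of finite range and with the classical Markov chains that they contain.

\section{Reminders on the dual of a compact group}\label{reminders}

\subsection{Group algebras and exponentials}

Let $G$ be a compact connected Lie group of dimension $n\geq1$, with Lie algebra $\g$. Let $\Gamma$ be the set of classes of its irreducible representations $V_x$, and let $d_x=\dim V_x$. We put
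\begin{equation*}
\MG=\prod_{x\in\Gamma}\mathrm{End}(V_x),
\end{equation*}
and write $\Tr$ for the sum of the ordinary traces of the blocks. The von Neumann algebra $M(G)$ consists of the bounded elements, and its ideal $\K$ of the $X$ such that $\|X_x\|\to0$. We write $X\equiv X'$ when $X-X'\in\K$.

The complexifications $\GC$ and $\g_\C$ are regarded as subsets of $\MG$. We fix an invariant scalar product on $i\g$, extended bilinearly to $\g_\C$, and an orthonormal basis $H_1,\dots,H_n$ of $i\g$. The Casimir element $\sum H_j^2$ acts on $V_x$ by a scalar $|x|^2$, and $|x|\to\infty$ with $x$. For the trivial representation, which plays no role in asymptotics, we put $|x|=1$ instead. Let $\Lambda$ and $\bd$ be the central elements with blocks $|x|$ and $d_x$.

A linear form $\nu(X)=\Tr(\hat\nu X)$ is \emph{finitely supported} if its density $\hat\nu$ has finitely many non-zero blocks. Restricting it to $\GC$ identifies these forms with the algebra $\C[G]$ of regular functions on $\GC$, and $\MG$ with the algebraic dual of $\C[G]$. Convolution becomes the pointwise product, so we write it multiplicatively. The counit $\varepsilon$ is the function $1$.

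The \emph{positive exponentials} are the elements of
\begin{equation*}
\X=\{gg^*:g\in\GC\}=\exp(i\g)\cong\GC/G .
\end{equation*}
This is a simply connected symmetric space of nonpositive curvature, on which $\GC$ acts by $g\cdot a=gag^*$. The geodesics issued from $gg^*$ are the curves $t\mapsto ge^{tH}g^*$, $H\in i\g$, which have speed $|H|$. In particular the Laplacian $\Delta$ of $\X$ satisfies
\begin{equation}\label{eigen}
\Delta(a\mapsto a_x)=|x|^2a_x\qquad(x\text{ non-trivial}).
\end{equation}
The rays $e^{tu}$ identify the sphere at infinity of $\X$ with the unit sphere $S^{n-1}$ of $i\g$.

\subsection{Random walks}

A \emph{random walk} is a normal positive form $\mu$ on $M(G)$ with $\mu(1)\leq1$. Its Green weight is $U=\sum_{k\geq0}\mu^k$. The walk is \emph{transient} if the density
\begin{equation*}
\bu=\hat U=\sum_{k\geq0}\widehat{\mu^k}
\end{equation*}
is finite in each block. Let $e$ be the supremum of the supports of the $\mu^k$, $k\geq0$. The algebra $eM(G)e$ is the part of the dual of $G$ that the walk reaches, and the walk is \emph{irreducible} if $e=1$.

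Let $b_i\in\C[G]$ be the matrix entries of the maps $X\mapsto\hat\mu_x^{1/2}X_x$, for the $x$ with $\hat\mu_x\neq0$. Then $\mu(XY^*)=\sum_ib_i(X)\overline{b_i(Y)}$, and
\begin{equation}\label{words}
\mu^k(XX^*)=\sum_{i_1,\dots,i_k}|(b_{i_1}\cdots b_{i_k})(X)|^2\qquad(X\in\MG).
\end{equation}
Indeed, if $\mu$ is finitely supported, the polarized identity is obvious on $G\times G$, and $G$ spans any finite sum of blocks. The general case follows by monotone convergence.

\begin{Lem}\label{algebra}
The unital algebra $\mathcal{A}$ generated by the $b_i$ is $\{f\in\C[G]:\hat f=\hat fe\}$.
\end{Lem}

\begin{proof}
By \eqref{words}, $X\in\MG$ annihilates $\mathcal{A}$ if and only if $U(XX^*)=0$, that is, $eX=0$. Take annihilators again.
\end{proof}

\section{Martin boundary of a non-tracial walk}\label{theory}

\subsection{The Martin kernel and harmonic elements}

Let $\mu$ be transient, and let $\F$ be the space of finitely supported forms with $\hat\nu=e\hat\nu e$. It is spanned by its positive elements. If $\nu\in\F$ is positive, then $\nu\leq C\sum_{k<l}\mu^k$ for some $C$ and $l$, hence $\nu U\leq Cl\,U$. So the \emph{Martin kernel}
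\begin{equation}\label{kernel}
K_\nu=\bu^{-1/2}\,\widehat{\nu U}\,\bu^{-1/2}\qquad(\nu\in\F)
\end{equation}
is a well defined element of $eM(G)e$. The \emph{Martin compactification} $MS$ is the $C^*$-algebra generated by $e\K e$ and the $K_\nu$. The \emph{Martin boundary} is $MB=MS/e\K e$, a subalgebra of $M(G)/\K$. When $\mu$ is tracial up to an exponential factor $A$, the element $\bu A^{-1}$ is central, and \eqref{kernel} is the kernel of \cite{C}.

The transition operator $P$ acts on positive elements of $e\MG e$ by $\nu(Ph)=(\nu\mu)(h)$ for $\nu\in\F$. We call $h$ \emph{harmonic} if $h\geq0$ and $Ph=h$, and \emph{normalized} if $\varepsilon(h)=1$. The representation theorem of \cite{C,NT} needs no invariance, as the balayage argument of \cite{NT} shows.

\begin{Prop}\label{repres}
For every normalized harmonic element $h$, there is a state $\omega$ on $MB$ such that $\omega(K_\nu)=\nu(h)$ for all $\nu\in\F$.
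\end{Prop}

\begin{proof}
Let $p$ be the central projection onto a finite set of blocks containing the trivial one, and let $r=\sum_{k\geq0}((1-p)P)^k(ph)$. By induction on the partial sums, $ph\leq r\leq h$. Since $r=ph+(1-p)Pr$, the element $y=r-Pr=pP(h-r)$ is positive and finitely supported. By transience $P^kr\leq\sum_{j\geq k}P^j(ph)\to0$, so that $r=\sum_kP^ky$.

Therefore $\omega_p=\Tr(\,\cdot\;\bu^{1/2}y\bu^{1/2})$ satisfies $\omega_p(K_\nu)=\nu(r)$, and this equals $\nu(h)$ once $p$ covers the support of $\nu$. In particular $\omega_p$ is a state. For positive $\nu\in\F$,
\begin{equation*}
\omega_p(\bu^{-1/2}\hat\nu\bu^{-1/2})=\nu(y)\leq(\nu\mu)((1-p)h),
\end{equation*}
which tends to $0$ as $p\uparrow1$. So any weak$^*$ cluster point of the $\omega_p$ vanishes on $e\K e$ and has the required property.
\end{proof}

\begin{Lem}\label{criterion}
Let $(h_w)_{w\in\Sigma}$ be normalized harmonic elements indexed by a compact space. Assume that the functions $\tilde\nu(w)=\nu(h_w)$, $\nu\in\F$, form a dense subspace of $C(\Sigma)$, and that a $*$-homomorphism $C(\Sigma)\to M(G)/\K$ sends each $\tilde\nu$ to the class of $K_\nu$. Then it is an isomorphism onto $MB$. Every normalized harmonic element is the barycenter of the $h_w$ for a unique probability measure on $\Sigma$, and the minimal ones are exactly the $h_w$.
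\end{Lem}

\begin{proof}
The image is $MB$ by density. Proposition \ref{repres} applied to $h_w$ shows that the norm of $K_\nu$ in $MB$ is at least $|\tilde\nu(w)|$, so the homomorphism is isometric. The representing measure is given by Proposition \ref{repres}, and it is unique by density. The last assertion follows from uniqueness.
\end{proof}

\subsection{Geometry of the harmonic exponentials}\label{geometry}

The function $a\mapsto\mu(a)\in(0,\infty]$ on $\X$ is the Laplace transform of the walk. It is convex, being a positive combination of real exponentials along each geodesic. We put
\begin{equation*}
D=\{a\in\X:\mu(a)<1\},\qquad E=\{a\in\X:\mu(a)=1\}.
\end{equation*}
The points of $E$ are normalized harmonic elements when $e=1$. Until the end of Section \ref{ns} we make the assumptions of Ney and Spitzer.

\begin{Ass}\label{hyp}
The walk is irreducible, $D$ is not empty, and $\mu$ is bounded on an open neighbourhood $D'$ of $D\cup E$.
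\end{Ass}

The last condition is automatic for a walk of finite range. Given the other two, the second one means that the walk has a killing ($\mu(1)<1$) or a drift ($\mu(H)\neq0$ for some $H\in i\g$). It implies transience, since $\Tr(\bu a)=\sum_k\mu(a)^k$.

Let $\Omega$ and $\Omega'$ be the inverse images of $D$ and $D'$ under $g\mapsto gg^*$. The map $b=(b_i):\Omega'\to\ell^2$ is bounded, hence holomorphic. By the Cauchy--Schwarz inequality, the Fourier series of $\mu$ converges locally uniformly on the open set $\Omega'\Omega'^*$, and
\begin{equation*}
\phi(z,\zeta):=\mu(z\zeta^*)=\langle b(z),b(\zeta)\rangle\qquad(z,\zeta\in\Omega').
\end{equation*}
For $g\in\Omega'$ we define the mean and the Hermitian matrix of second moments of the walk tilted by $g$:
\begin{equation*}
\Phi(g)=\sum_j\mu(gH_jg^*)H_j,\qquad L(g)=\big(\mu(gH_jH_kg^*)\big)_{j,k}.
\end{equation*}
The geodesic $ge^{t\Phi(g)}g^*$ is tangent to the gradient of $\mu$, and $|\nabla\mu|(gg^*)=|\Phi(g)|$.

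\begin{Lem}\label{gauss}
The matrix $L$ is positive definite, and $\overline D=D\cup E$ is compact and strictly convex, with smooth boundary $E$ on which $\nabla\mu\neq0$. The Gauss map $\gamma:E\to S^{n-1}$, which sends $a$ to the endpoint of the outer normal ray at $a$, is a homeomorphism.
\end{Lem}

\begin{proof}
By Lemma \ref{algebra}, finitely many of the $b_i$ generate $\C[G]$, so they define a closed embedding of $\GC$ into an affine space. As $\mu(gg^*)=\|b(g)\|^2$, the set $D\cup E$ is relatively compact, and it is closed by Fatou's lemma. The matrix $L(g)$ is the Gram matrix of the derivatives of $b$ at $g$, so it is positive definite. Its real part is the Hessian of $\mu$. Thus $\mu$ is strictly convex on $D'$, and it has no critical point on $E$ because $D\neq\emptyset$.

The Busemann function $\beta_u$ of $u\in S^{n-1}$ is convex and $C^1$, and $-\nabla\beta_u$ is the unit vector field pointing to $u$ (see \cite{BGS}). So $\gamma(a)=u$ if and only if $a$ minimizes $\beta_u$ on $\overline D$. A minimizer exists and lies on $E$, and it is unique by strict convexity of $\overline D$. Hence the continuous map $\gamma$ is bijective.
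\end{proof}

For $a=gg^*\in E$, put $\eta(a)=\Ad(g)\Phi(g)/|\Phi(g)|$. This is a semisimple element of $\g_\C$ which depends only on $a$. It satisfies
\begin{equation}\label{eta}
\langle Y,\eta(a)\rangle=\frac{\mu(Ya)}{|\nabla\mu(a)|}\quad(Y\in\g_\C),\qquad\langle\eta(a),\eta(a)\rangle=1,
\end{equation}
and the outer normal ray at $a$ is $t\mapsto e^{t\eta(a)/2}\cdot a$. Two orbits of a one-parameter group of isometries stay at constant distance. So $\eta(a)$ determines $\gamma(a)$, and $\eta$ is injective.

\section{A Ney--Spitzer theorem on the dual of a compact Lie group}\label{ns}

\subsection{Main result}

The quantity $J=\det L\cdot\Phi^{T}L^{-1}\Phi$ depends only on $gg^*$, and it is positive on $E$. Let $dS$ be the Riemannian measure of $E$ (the counting measure if $n=1$). Let $\vol(G)$ be the volume of $G$ for the metric in which the $iH_j$ are orthonormal. We put
\begin{equation*}
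d\sigma=\frac{\vol(G)}{(2\pi)^n}\,\frac{J}{|\nabla\mu|^n}\,dS .
\end{equation*}

A unit vector $v\in V_x$ is \emph{coherent} if it is a highest weight vector for some Borel subalgebra. Its \emph{position} is $\xi(v)=\sum_j\langle H_jv,v\rangle H_j$, and $p_v$ denotes the projection onto $\C v$. These projections play the role of the points of the lattice.

\begin{Thm}\label{main}
Let $\mu$ satisfy Assumption \ref{hyp}.
\begin{itemize}
\item[(a)] As $x\to\infty$ in $\Gamma$,
\begin{equation*}
\Big\|\frac{|x|^{n-1}}{d_x}\,\bu_x^{1/2}\Big(\int_Ea_x\,d\sigma(a)\Big)\bu_x^{1/2}-1\Big\|\longrightarrow0 .
\end{equation*}
\item[(b)] There is an exact sequence
\begin{equation*}
0\to\K\to MS\to C(E)\to0
\end{equation*}
in which $K_\nu$ is sent to $a\mapsto\nu(a)$. Thus the Martin boundary is a sphere of dimension $n-1$, and all its points are minimal. The algebra $MS$ is generated by $\K$ and the elements
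\begin{equation*}
Z_Y=\Lambda^{-1}\bu^{1/2}\,Y\,\bu^{-1/2},\qquad Y\in\g_\C .
\end{equation*}
\item[(c)] Let $v_i\in V_{x_i}$ be coherent vectors such that $x_i\to\infty$ and $\xi(v_i)/|\xi(v_i)|\to u$. Then for every finitely supported $\nu$,
\begin{equation*}
\frac{(\nu U)(p_{v_i})}{U(p_{v_i})}\longrightarrow\nu\big(\gamma^{-1}(u)\big).
\end{equation*}
\end{itemize}
\end{Thm}

If $G$ is a torus, Laplace's method turns (a) into the formula of Ney and Spitzer, and (c) is their description of the boundary. If $\mu$ is tracial then $Z_Y=\Lambda^{-1}Y$, and $MS$ is the algebra of invariant pseudo-differential operators of order zero, as in \cite{B3}.

The constant in (a) can be tested on $SU(2)$, with the Pauli matrices as $H_j$. Let $\mu$ be $y/(1+y^2)$ times the fundamental character, $0<y<1$. In the representation of dimension $l+1$, the Green operator is the scalar $(1+y^2)y^l$. The measure $\sigma$ is uniform of mass $(1-y^2)/(1+y^2)$ on the conjugacy class of $\mathrm{diag}(y,y^{-1})$, in agreement with (a).

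We need two pieces of notation for the proof. For $\chi\in C(E)$ we put
\begin{equation*}
\bS(\chi)=\int_E\chi(a)\,a\,d\sigma(a),\qquad\bS=\bS(1),\qquad T(\chi)=\bS^{-1/2}\bS(\chi)\bS^{-1/2}.
\end{equation*}
The map $T:C(E)\to M(G)$ is unital and positive.

Next, let $\mathcal{O}$ be the algebra of locally uniform limits of regular functions on the open set $\Omega\Omega^*$. By Schur orthogonality, every $\kappa\in\C[G]$ satisfies
\begin{equation}\label{fourier}
(\zeta^*\hat\kappa z)_x=d_x\int_G\kappa(zk\zeta^*)\,k_x^{-1}\,dk\qquad(z,\zeta\in\Omega).
\end{equation}
So $\hat\kappa$ extends by continuity to $\kappa\in\mathcal{O}$, and \eqref{fourier} persists. The algebra $\mathcal{O}$ is stable under the derivations $(Y\kappa)(z)=\frac{d}{dt}\kappa(e^{tY}z)|_{t=0}$, $Y\in\g_\C$, and
\begin{equation}\label{deriv}
\widehat{Y\kappa}=\hat\kappa\,Y .
\end{equation}
Since $|\mu|<1$ on $\Omega\Omega^*$, the function $U=(1-\mu)^{-1}$ belongs to $\mathcal{O}$, and its density is $\bu$. Let $\mathcal{D}\subset\mathcal{O}$ be the algebra generated by $\C[G]$, $\mu$ and all the iterated derivatives of $\mu$. Its elements are holomorphic on $\Omega'\Omega'^*$.

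\subsection{An approximate Bergman kernel}

Fix an integer $s\geq n+3$, and let $t=s-n-1$. On $\Omega$ we put
\begin{equation*}
\delta(z)=1-\phi(z,z),\qquad\Theta=\frac{i}{2\pi}\partial\bar\partial(-\log\delta),\qquad dm=\binom{s-1}{n}\delta^s\,\Theta^n .
\end{equation*}
In the coordinates $\zeta\mapsto g\exp(\sum\zeta_jH_j)$, the complex Hessian of $-\log\delta$ at $g$ is $\delta^{-1}L+\delta^{-2}\Phi\Phi^T$. If $dv$ is the Haar measure of $\GC$ normalized by these coordinates, we get
\begin{equation}\label{dm}
dm=\frac{(s-1)!}{t!\,\pi^n}\,\delta^t\,(J+\delta\det L)\,dv .
\end{equation}
So $m$ is invariant under right translations by $G$, and comparable to $\delta^tdv$.

We fix a Riemannian distance on $\GC$. A measurable kernel on $\Omega\times\Omega$ is called \emph{negligible} if it is $O(\dist(z,\zeta)\,|1-\phi(z,\zeta)|^{-s})$.

\begin{Lem}\label{schur}
The kernel $|1-\phi|^{-s}$ defines a bounded operator on $L^2(m)$, and every negligible kernel defines a compact one.
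\end{Lem}

\begin{proof}
We have $2\,\mathrm{Re}(1-\phi(z,\zeta))=\delta(z)+\delta(\zeta)+\|b(z)-b(\zeta)\|^2$, and $b$ is an embedding. Hence, on $\overline\Omega\times\overline\Omega$,
\begin{equation}\label{support}
|1-\phi(z,\zeta)|\geq c\big(\delta(z)+\delta(\zeta)+|\mathrm{Im}\,\phi(z,\zeta)|+\dist(z,\zeta)^2\big).
\end{equation}
Let $z$ be close to $\partial\Omega$. At $\zeta=z$, the differentials of $\delta(\zeta)$ and of $\theta=\mathrm{Im}\,\phi(z,\zeta)$ are independent, because $d\delta\neq0$. We complete these two functions into coordinates by $y\in\mathbb{R}^{2n-2}$ vanishing at $z$, uniformly in $z$. By \eqref{support} and scaling,
\begin{equation*}
\int\frac{\delta^{-1/2}\,dm}{|1-\phi(z,\cdot)|^s}\leq C+C\int\frac{\delta^{t-1/2}\,d\delta\,d\theta\,dy}{(\delta(z)+\delta+|\theta|+|y|^2)^s}\leq C'\delta(z)^{-1/2}.
\end{equation*}
For the other $z$ this bound is trivial, and Schur's test gives the first assertion.

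By \eqref{support}, a negligible kernel is $O(|1-\phi|^{1/2-s})$. Its restriction to $\{|1-\phi|<\epsilon\}$ therefore has norm $O(\epsilon^{1/2})$, and the remainder is Hilbert--Schmidt.
\end{proof}

Let $\mathcal{H}$ be the closure of $\C[G]$ in $L^2(m)$, and $\Pi$ the orthogonal projection onto it. For $\psi\in\mathcal{D}$ we define a bounded operator on $L^2(m)$ by
\begin{equation*}
B_\psi f(z)=\int_\Omega\frac{\psi(z\zeta^*)}{(1-\phi(z,\zeta))^s}\,f(\zeta)\,dm(\zeta).
\end{equation*}

\begin{Lem}\label{bergman}
The operator $B_1-\Pi$ is compact.
\end{Lem}

\begin{proof}
For $z\in\Omega$, the function $(1-\phi(\cdot,z))^{-s}$ is a uniform limit of regular functions on $\Omega$. So $B_1$ vanishes on $\mathcal{H}^\perp$. It is thus enough to show that $B_1-1$ is given on $\C[G]$ by a negligible kernel.

We use the following form of Cauchy's formula \cite{A}. Fix $z\in\C^n$, let $\iota$ be the interior product with $2\pi i\sum(\zeta_j-z_j)\partial/\partial\zeta_j$, and let $\nabla_z=\iota-\bar\partial$. This is an antiderivation of square zero. If $w=w_0+\dots+w_n$ is a compactly supported $C^1$ form, with $w_j$ of bidegree $(j,j)$, and $\nabla_zw=0$, then
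\begin{equation}\label{cauchy}
\int w_n=w_0(z).
\end{equation}

Cover $\overline\Omega$ by finitely many open sets $O_0$, each relatively compact in a coordinate ball $O\Subset\Omega'$. Let $z\in O_0\cap\Omega$, and define on $O$
\begin{equation*}
\alpha=\sum_j\Big(\int_0^1(\partial_j\phi)(z+r(\zeta-z),\zeta)\,dr\Big)d\zeta_j,\qquad Q=\frac{\alpha}{2\pi i\,\delta(\zeta)},
\end{equation*}
where $\partial_j$ acts on the first variable. Then $1+\iota Q=(1-\phi(z,\zeta))/\delta(\zeta)$. So the form
\begin{equation*}
w=(1+\nabla_zQ)^{-(s-n)}=\sum_{j=0}^n\binom{s-n+j-1}{j}\Big(\frac{\delta(\zeta)}{1-\phi(z,\zeta)}\Big)^{s-n+j}(\bar\partial Q)^j
\end{equation*}
is $\nabla_z$-closed on $O\cap\Omega$, and $w_0(z)=1$. The form $\delta^{j+1}(\bar\partial Q)^j$ is smooth on $O$. Hence $w$ is $\delta^t$ times a form smooth up to $\partial\Omega$, and since $t\geq2$ its extension by zero is $C^1$. Moreover $\alpha+\partial\delta$ and $\bar\partial(\alpha+\partial\delta)$ are $O(|\zeta-z|)$. Therefore
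\begin{equation*}
(\bar\partial Q)^n=\Theta^n+O(|\zeta-z|\,\delta^{-n-1})\,dv .
\end{equation*}
This means that $w_n=(1-\phi(z,\zeta))^{-s}dm$, up to a negligible kernel.

Let $\chi\in C_c^\infty(O)$ be equal to $1$ near $\overline{O_0}$. Let $\beta$ be the Bochner--Martinelli form at $z$, which is smooth and satisfies $\nabla_z\beta=1$ away from $z$. Then $\chi-\bar\partial\chi\wedge\beta$ is $\nabla_z$-closed, and \eqref{cauchy} gives, for $f\in\C[G]$,
\begin{equation*}
f(z)=\int f\chi\,w_n-\int f\,(\bar\partial\chi\wedge\beta\wedge w)_n .
\end{equation*}
On the supports of $\bar\partial\chi$ and $1-\chi$, both $\dist(z,\zeta)$ and $|1-\phi|$ are bounded below. The second integral, and the part of $B_1f(z)$ cut off by $\chi$, therefore have bounded kernels with respect to $m$, supported away from the diagonal. These kernels are negligible.
\end{proof}

We now read this lemma in Fourier space. For $\chi\in C^\infty(\overline D)$, put
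\begin{equation*}
\bM(\chi)=\bd^{-1}\int_\Omega\chi(zz^*)\,zz^*\,dm(z),\quad\bM=\bM(1),\quad\tau(\chi)=\bM^{-1/2}\bM(\chi)\bM^{-1/2}.
\end{equation*}

\begin{Prop}\label{toeplitz}
For $\chi,\chi'\in C^\infty(\overline D)$ and $\psi\in\mathcal{D}$,
\begin{equation*}
\tau(\chi)\tau(\chi')\equiv\tau(\chi\chi'),\qquad\bM^{1/2}\,\widehat{\psi U^s}\,\bM^{1/2}\equiv\tau(\psi).
\end{equation*}
\end{Prop}

\begin{proof}
We also write $\chi$ and $\psi$ for the operators of multiplication by $\chi(zz^*)$ and $\psi(zz^*)$. The kernels of $[B_1,\chi]$ and of $B_\psi-B_1\psi$ are negligible. By Lemma \ref{bergman}, the operators
\begin{equation}\label{compact}
\Pi\chi'\Pi\chi\Pi-\Pi\chi\chi'\Pi\qquad\text{and}\qquad\Pi B_\psi\Pi-\Pi\psi\Pi
\end{equation}
are compact. Let $f,f'\in\C[G]$. Averaging over right translations by $G$, and using Schur orthogonality and \eqref{fourier}, we get
\begin{equation*}
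\int\chi f\overline{f'}\,dm=\Tr\big(\hat f\,\bM(\chi)\,\hat f'^*\big),\qquad\widehat{B_\psi f}=\hat f\,\bM\,\widehat{\psi U^s}.
\end{equation*}
So $f\mapsto\hat f\bM^{1/2}$ is a unitary from $\mathcal{H}$ onto the Hilbert--Schmidt elements of $\MG$. It turns $\Pi\chi\Pi$ and $B_\psi$ into the right multiplications by $\tau(\chi)$ and by $\bM^{1/2}\widehat{\psi U^s}\bM^{1/2}$. Right multiplication by $X$ is compact exactly when $X\in\K$, so the proposition follows from \eqref{compact}.
\end{proof}

\subsection{Asymptotics of the Green operator}

Two steps remain: replacing integrals over $D$ by integrals over $E$, and lowering the exponent $s$ to $1$. The first is a scalar statement, thanks to \eqref{eigen}. Let $r\in C^\infty(\overline D)$ be positive on $D$ and equal to $(1-\mu)/|\nabla\mu|$ near $E$. Integrals over $D$ are taken for the Riemannian volume.

\begin{Lem}\label{layer}
Let $w\in C^\infty(\overline D)$, and let $l\geq0$ be an integer. There is $C$ such that, for $\lambda\geq C$, every nonnegative $f\in C^\infty(\overline D)$ with $\Delta f=\lambda^2f$ satisfies
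\begin{equation*}
\Big|\frac{\lambda^{l+1}}{l!}\int_Dw\,r^lf-\int_Ewf\,dS\Big|\leq\frac C\lambda\int_Ef\,dS .
\end{equation*}
\end{Lem}

\begin{proof}
Let $F$ be the solution of $F-F''=y^l$ on $[0,\infty)$ with $F(0)=0$ and polynomial growth. It is a polynomial of degree $l$ plus a multiple of $e^{-y}$, so $F$, $F'$ and $yF''$ are $O(1+y^l)$. Integrating the equation against $e^{-y}$ gives $F'(0)=l!$. Since $|\nabla r|^2=1+O(r)$,
\begin{equation*}
(\lambda^2-\Delta)\big(wF(\lambda r)\big)=\lambda^2w\,(\lambda r)^l+O\big(\lambda(1+(\lambda r)^l)\big).
\end{equation*}
Multiply by $f$ and apply Green's formula. With $I=\int_D(1+(\lambda r)^l)f$, we obtain
\begin{equation*}
\lambda\int_Dw\,(\lambda r)^lf=l!\int_Ewf\,dS+O(I).
\end{equation*}
Now take $w=1$, and add the relations for the exponents $l$ and $0$. This gives $\lambda I\leq C\int_Ef\,dS+CI$. Hence $I=O(\lambda^{-1}\int_Ef\,dS)$ for large $\lambda$, and the lemma follows.
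\end{proof}

\begin{Prop}\label{key}
For $\chi,\chi'\in C(E)$ we have $T(\chi)T(\chi')\equiv T(\chi\chi')$. For every integer $k\geq1$ and every $\psi\in\mathcal{D}$,
\begin{equation}\label{green}
(k-1)!\;\Lambda^{n-k}\,\bd^{-1}\;\bS^{1/2}\,\widehat{\psi U^k}\,\bS^{1/2}\equiv T\big(\psi\,|\nabla\mu|^{1-k}\big).
\end{equation}
\end{Prop}

\begin{proof}
Let $s\geq n+3$. The map $g\mapsto gg^*$ doubles horizontal lengths, so it sends $dv$ to $2^{-n}\vol(G)$ times the Riemannian volume. By \eqref{dm}, it sends $m$ to the measure with density $\frac{(s-1)!}{t!}\,r^tw_0$, where $w_0\in C^\infty(\overline D)$ and $w_0\,dS=|\nabla\mu|^{s-1}d\sigma$ on $E$. Choose a positive $\chi_0\in C^\infty(\overline D)$ equal to $|\nabla\mu|^{1-s}$ on $E$, and put
\begin{equation*}
R=\big((s-1)!\,\Lambda^{n-s}\bd^{-1}\bS\big)^{-1/2}\,\bM^{1/2}.
\end{equation*}
We apply Lemma \ref{layer} with $l=t$, $w=\chi w_0$, $\lambda=|x|$ and $f(a)=\langle a_xv,v\rangle$, where $v\in V_x$ is arbitrary. The estimate is uniform in $v$, and $dS$ is comparable to $\sigma$. It therefore gives
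\begin{equation}\label{compare}
R\,\tau(\chi)\,R^*\equiv T(\chi/\chi_0)\qquad(\chi\in C^\infty(\overline D)).
\end{equation}
With $\chi=1$ we see that $R$ and $R^{-1}$ are bounded. With $\chi=\chi_0$ we get $(R^*R)^{-1}\equiv\tau(\chi_0)$. For smooth $\chi$ and $\chi'$, Proposition \ref{toeplitz} now yields
\begin{equation*}
T(\chi)T(\chi')\equiv R\,\tau(\chi\chi_0)\,R^*R\,\tau(\chi'\chi_0)\,R^*\equiv R\,\tau(\chi\chi'\chi_0)\,R^*\equiv T(\chi\chi').
\end{equation*}
This extends to $C(E)$ by continuity. In the same way, for $k=s$ the left side of \eqref{green} is
\begin{equation*}
(R^*)^{-1}\,\bM^{1/2}\widehat{\psi U^s}\bM^{1/2}\,R^{-1}\equiv(R^*)^{-1}\tau(\psi)R^{-1}\equiv R\,\tau(\chi_0^2\psi)\,R^*\equiv T(\chi_0\psi).
\end{equation*}
So \eqref{green} holds for all $k\geq n+3$.

It remains to pass from $k+2$ to $k$. Since $YU=(Y\mu)U^2$, we have
\begin{equation*}
\sum_jH_j^2(\psi U^k)=\psi'U^{k+2},\qquad\psi'\in k(k+1)\,\psi\sum_j(H_j\mu)^2+(1-\mu)\mathcal{D}.
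\end{equation*}
By \eqref{eta}, $\sum_j(H_j\mu)^2=|\nabla\mu|^2$ on $E$, so $\psi'=k(k+1)\psi|\nabla\mu|^2$ there. By \eqref{deriv}, $\widehat{\psi'U^{k+2}}=\Lambda^2\,\widehat{\psi U^k}$ outside the trivial block. Hence \eqref{green} for $(k+2,\psi')$ is $k(k+1)$ times \eqref{green} for $(k,\psi)$.
\end{proof}

\subsection{The Martin compactification}

\begin{proof}[Proof of Theorem \ref{main}]
Let $W=(\Lambda^{n-1}\bd^{-1})^{1/2}\,\bu^{1/2}\bS^{1/2}$. Formula \eqref{green} with $k=1$ and $\psi=1$ says that $W^*W\equiv1$. The blocks of $W$ are square matrices, so $WW^*\equiv1$ as well. This is (a).

Formula \eqref{green} with $k=1$ and $\psi=\nu$ says that $W^*K_\nu W\equiv T(\nu)$. Hence $\chi\mapsto WT(\chi)W^*$ defines a $*$-homomorphism $C(E)\to M(G)/\K$ which sends $\nu|_E$ to $K_\nu$. The functions $\nu|_E$ form a unital algebra which separates points and is stable under conjugation, so they are dense in $C(E)$. Lemma \ref{criterion} gives the exact sequence and the minimality of all points, and $E$ is a sphere by Lemma \ref{gauss}.

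By \eqref{deriv}, $\bu Y$ is the density of $(Y\mu)U^2$. Formula \eqref{green} with $k=2$ and $\psi=Y\mu$, together with \eqref{eta}, gives
\begin{equation*}
W^*Z_YW\equiv T\big(\langle Y,\eta(\cdot)\rangle\big).
\end{equation*}
So $Z_Y$ belongs to $MS$, and its boundary value is $a\mapsto\langle Y,\eta(a)\rangle$. These functions have no common zero, and they separate points because $\eta$ is injective. This completes the proof of (b).

For (c), let $\omega_i$ be the vector state of $M(G)$ defined by the line $\C\,\bu^{1/2}v_i$. The ratio in (c) is $\omega_i(K_\nu)$. We may pass to a subsequence along which $\omega_i$ converges on the separable algebra $MS$. The limit vanishes on $\K$, so it is a probability measure $\omega$ on $E$. We must show that $\omega$ is concentrated at $\gamma^{-1}(u)$.

We may also assume that the Borel subalgebras $\mathfrak{b}_i$ attached to the $v_i$ converge. Write the limit as $\mathfrak{b}=\mathfrak{t}_\C\oplus\mathfrak{n}$, with $\mathfrak{t}=\mathfrak{b}\cap\g$. Then $u\in i\mathfrak{t}$ is dominant. For $Y\in\mathfrak{b}_i$,
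\begin{equation*}
Z_Y\,\bu^{1/2}v_i=|x_i|^{-1}\langle Y,\xi(v_i)\rangle\,\bu^{1/2}v_i ,
\end{equation*}
and $|\xi(v_i)|/|x_i|\to1$. Since $Y\mapsto Z_Y$ is norm continuous, we get
\begin{equation*}
\int_E|\langle Y,\eta(a)-u\rangle|^2\,d\omega(a)=0\qquad(Y\in\mathfrak{b}).
\end{equation*}
The orthogonal of $\mathfrak{b}$ is $\mathfrak{n}$, so $\eta(a)\in u+\mathfrak{n}$ on the support of $\omega$. As $\eta(a)$ is semisimple, it equals $\Ad(y)u$ for some $y\in\exp\mathfrak{n}$. Because $u$ is dominant,
\begin{equation*}
e^{-tu/2}e^{t\eta(a)/2}=(e^{-tu/2}ye^{tu/2})\,y^{-1}
\end{equation*}
stays in a compact subset of $\GC$ as $t\to+\infty$. The normal ray $e^{t\eta(a)/2}\cdot a$ thus stays at bounded distance from the ray $e^{tu}$. This means that $\gamma(a)=u$.
\end{proof}

\section{Walks of finite range and orbit closures}\label{range}

\subsection{The Martin boundary}

We now drop Assumption \ref{hyp}, and assume only that $\mu$ is finitely supported and transient. There are finitely many $b_i$, say $N$. The group $G$ acts unitarily on the right on $\C^N$, in such a way that $b(gk)=b(g)k$. Let $V$ be the closure of the orbit $b(\GC)$. It is an affine variety, and its algebra of regular functions is $\mathcal{A}$. We put
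\begin{equation*}
\Sigma=\{w\in V:\|w\|=1\}/G .
\end{equation*}

Let $\nu\in\F$. By Lemma \ref{algebra}, the entries $f_l$ of $X\mapsto\hat\nu X$ and the corresponding entries $f_l'$ of $X\mapsto eX$ belong to $\mathcal{A}$, and
\begin{equation}\label{factor}
\nu(XY^*)=\sum_lf_l(X)\overline{f'_l(Y)} .
\end{equation}
So $b(g)\mapsto\nu(gg^*)$ extends to a continuous $G$-invariant function $\tilde\nu=\sum f_l\overline{f_l'}$ on $V$.

Again by Lemma \ref{algebra}, the dual of $\mathcal{A}$ is $e\MG$. Evaluation at a point $w\in V$ is therefore an element $X_w$ of $e\MG$, and $h_w=X_wX_w^*$ satisfies $\nu(h_w)=\tilde\nu(w)$. Since $\widetilde{\nu\mu}(w)=\tilde\nu(w)\|w\|^2$, the element $h_w$ is harmonic when $\|w\|=1$. It is normalized and depends only on the $G$-orbit of $w$.

\begin{Thm}\label{finite}
For every finitely supported transient walk, $K_\nu\mapsto\tilde\nu$ extends to an isomorphism of $MB$ onto $C(\Sigma)$. The minimal normalized harmonic elements are exactly the $h_w$, $w\in\Sigma$.
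\end{Thm}

The Drury--Arveson space $H^2_N$ is the completion of $\C[z_1,\dots,z_N]$ for the norm in which the monomials are orthogonal and $\|z^\alpha\|^2=\alpha!/|\alpha|!$. The multiplications by the $z_i$ are bounded, and commute with each other's adjoints modulo compact operators. We use the following result.

\begin{Thm}[Ding--Fang--Tang \cite{DFT2}]\label{AD}
Let $I$ be any ideal of $\C[z_1,\dots,z_N]$. The orthogonal projection of $H^2_N$ onto the closure $\overline I$ commutes with the multiplications by the $z_i$ modulo compact operators. Hence the operators $S_i$ which they induce on $H^2_N/\overline I$ have compact commutators $[S_i,S_j^*]$.
\end{Thm}

For homogeneous $I$ see also \cite{BD,DFT1}. The case of smooth varieties transversal to the sphere goes back to \cite{EE}.

\begin{proof}[Proof of Theorem \ref{finite}]
Let $I$ be the ideal of $V$. The linear forms on $\C[z_1,\dots,z_N]$ which vanish on $I$ are the elements $X$ of $e\MG$. By \eqref{words}, the square of the norm of $X$ as a form on $H^2_N$ is
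\begin{equation*}
\sum_\alpha\frac{|\alpha|!}{\alpha!}\,|b^\alpha(X)|^2=\sum_{k\geq0}\mu^k(XX^*)=\Tr(\bu XX^*).
\end{equation*}
So the dual $\mathcal{Q}$ of $H^2_N/\overline I$ is identified, by $X\mapsto\bu^{1/2}X$, with the space of Hilbert--Schmidt elements of $e\MG$.

For $f\in\mathcal{A}$, let $T_f$ be the bounded operator on $\mathcal{Q}$ which is the transpose of the multiplication by $f$. The $T_{b_i}$ commute and satisfy the equations of $V$. The operator $1-\sum T_{b_i}^*T_{b_i}$ has rank one, since its quadratic form is $|\varepsilon(X)|^2$. By Theorem \ref{AD}, the images of the $T_{b_i}$ in the Calkin algebra generate a commutative $C^*$-algebra. Their joint spectrum lies in $V_1=\{w\in V:\|w\|=1\}$. We thus have a $*$-homomorphism from $C(V_1)$ to the Calkin algebra of $\mathcal{Q}$, which sends $f\in\mathcal{A}$ to $T_f$.

Let $\nu\in\F$ be written as in \eqref{factor}. The argument which gave \eqref{words} shows that, for finitely supported $X$ and $Y$,
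\begin{align*}
\sum_l\langle T_{f_l}X,T_{f_l'}Y\rangle
&=\sum_{k\geq0}\ \sum_{l,i_1,\dots,i_k}(f_lb_{i_1}\cdots b_{i_k})(X)\,\overline{(f'_lb_{i_1}\cdots b_{i_k})(Y)}\\
&=(\nu U)(XY^*)=\Tr\big((\bu^{1/2}Y)^*K_\nu\,\bu^{1/2}X\big).
\end{align*}
In other words, $\sum_lT_{f'_l}^*T_{f_l}$ is the left multiplication by $K_\nu$. So our homomorphism sends $\tilde\nu$ to this left multiplication.

The products $f\overline{f'}$, with $f,f'\in\mathcal{A}$, span a dense subspace of $C(V_1)$. By Schur orthogonality, the average of $f\overline{f'}$ over $G$ is $\tilde\nu$, where $\hat\nu=\bd^{-1}\hat f'^*\hat f$, and this $\nu$ belongs to $\F$. So the $\tilde\nu$ are dense in $C(\Sigma)$. Finally, left multiplication is a faithful representation of $eM(G)e$, in which the compact operators correspond exactly to $e\K e$. We obtain a $*$-homomorphism $C(\Sigma)\to eM(G)e/e\K e$ sending $\tilde\nu$ to $K_\nu$, and Lemma \ref{criterion} concludes.
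\end{proof}

\subsection{Centered walks, space-time walks and classical chains}

\paragraph{Centered walks.}
If $\mu$ is irreducible then $b$ is a closed embedding, and $\Sigma=E$. If moreover $\mu(1)=1$ and there is no drift, then $E=\{1\}$ by strict convexity. So a transient, irreducible, centered walk of finite range has a one-point Martin boundary: $K_\nu\equiv\nu(1)$. Together with Theorem \ref{main}, this settles all irreducible transient walks of finite range. We do not treat centered walks of infinite range.

\paragraph{Space-time walks.}
Let $\mu$ be any finitely supported state. Its space-time walk is the walk $(g,\theta)\mapsto e^{i\theta}\mu(g)$ on the dual of $G\times U(1)$. It is always transient, and its variety is the cone over the closure $\mathbb{P}_\mu$ of the image of $b(\GC)$ in projective space. So the space-time Martin boundary is $\mathbb{P}_\mu/G$. Only the homogeneous case of Theorem \ref{AD} is needed here.

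For example, let $v$ be a unit vector in a finite dimensional unitary representation, and let $\mu(g)=\langle gv,v\rangle$. The space-time boundary is then homeomorphic to $\overline{\GC\cdot[v]}/G$. Thus every projective orbit closure occurs, whatever its singularities.

\paragraph{Gelfand pairs.}
Let $(G,H)$ be a Gelfand pair with spherical functions $\varphi_x$, and let $\mu$ be a finite nonnegative combination of them, with $\mu(1)\leq1$. The product formula $\varphi_x\mu=\sum_yP(x,y)\varphi_y$ defines a classical sub-Markov chain. The density of $\varphi_x$ is the projection onto the line of $H$-fixed vectors of $V_x$. So $eM(G)e$ is the algebra of bounded functions on the set of states reached from the trivial representation, and $K_{\varphi_x}$ is the classical Martin kernel. If the chain is transient, Theorem \ref{finite} shows that its Martin boundary is $\Sigma$ and that every boundary point is minimal.

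Take for instance $G=SU(l)\times SU(l)$ with $H$ diagonal, and let $\mu(g_1,g_2)=\frac ql\Tr(g_1^{-1}g_2)$ with $0<q<1$. Then $V$ is a dilate of $SL_l(\C)$, and the squares of the singular values identify $\Sigma$ with
\begin{equation*}
A_q=\Big\{y_1\geq\dots\geq y_l>0:\ \prod y_i=1,\ \sum y_i=l/q\Big\}.
\end{equation*}
This is Theorem 4.1 of \cite{C}, which was obtained from the reflection principle. Take now $G=SU(l)$, $H=SO(l)$ and $\mu(g)=\frac ql\Tr(g^Tg)$. The chain is given by the Pieri rule for zonal polynomials, to which the reflection principle does not apply. Here $V$ is a dilate of the variety of symmetric matrices of determinant one, and Takagi's factorization shows that the Martin boundary is again $A_q$.

\begin{thebibliography}{DFT2}

\bibitem[A]{A} M. Andersson, Integral representation with weights I, \emph{Math. Ann.} 326 (2003), 1--18.

\bibitem[Ar]{Ar} W. Arveson, $p$-summable commutators in dimension $d$, \emph{J. Operator Theory} 54 (2005), 101--117.

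\bibitem[BGS]{BGS} W. Ballmann, M. Gromov and V. Schroeder, \emph{Manifolds of nonpositive curvature}, Birkh\"auser, 1985.

\bibitem[BA]{BA} B. Berndtsson and M. Andersson, Henkin--Ramirez formulas with weight factors, \emph{Ann. Inst. Fourier} 32 (1982), 91--110.

\bibitem[B1]{B1} P. Biane, Quantum random walk on the dual of $SU(n)$, \emph{Probab. Theory Related Fields} 89 (1991), 117--129.

\bibitem[B2]{B2} P. Biane, \'Equation de Choquet--Deny sur le dual d'un groupe compact, \emph{Probab. Theory Related Fields} 94 (1992), 39--51.

\bibitem[B3]{B3} P. Biane, Th\'eor\`eme de Ney--Spitzer sur le dual de $SU(2)$, \emph{Trans. Amer. Math. Soc.} 345 (1994), 179--194.

\bibitem[BdM]{BdM} L. Boutet de Monvel, Convergence dans le domaine complexe des s\'eries de fonctions propres, \emph{C. R. Acad. Sci. Paris} 287 (1978), 855--856.

\bibitem[BD]{BD} C. Bruce and A. Dor-On, A proof of the Arveson--Douglas conjecture, arXiv:2611.37464.

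\bibitem[C]{C} B. Collins, Martin boundary theory of some quantum random walks, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 40 (2004), 367--384. Numbering as in arXiv:math/0211356.

\bibitem[DFT1]{DFT1} L. Ding, X. Fang and X. Tang, The homogeneous Arveson--Douglas theorem, arXiv:2611.41335.

\bibitem[DFT2]{DFT2} L. Ding, X. Fang and X. Tang, Essential normality and Schatten estimates for polynomial submodules of the Drury--Arveson shift, arXiv:2612.05981.

\bibitem[Do]{Do} A. Dor-On, Toeplitz quotient $C^*$-algebras and ratio limits for random walks, \emph{Doc. Math.} 26 (2021), 1529--1556.

\bibitem[EE]{EE} M. Engli\v{s} and J. Eschmeier, Geometric Arveson--Douglas conjecture, \emph{Adv. Math.} 274 (2015), 606--630.

\bibitem[INT]{INT} M. Izumi, S. Neshveyev and L. Tuset, Poisson boundary of the dual of $SU_q(n)$, \emph{Comm. Math. Phys.} 262 (2006), 505--531.

\bibitem[KS]{KS} N. Kerzman and E. M. Stein, The Szeg\H{o} kernel in terms of Cauchy--Fantappi\`e kernels, \emph{Duke Math. J.} 45 (1978), 197--224.

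\bibitem[L]{L} E. Ligocka, The H\"older continuity of the Bergman projection and proper holomorphic mappings, \emph{Studia Math.} 80 (1984), 89--107.

\bibitem[MN]{MN} S. Malacarne and S. Neshveyev, Martin boundaries of the duals of free unitary quantum groups, arXiv:1805.09552.

\bibitem[NT]{NT} S. Neshveyev and L. Tuset, The Martin boundary of a discrete quantum group, \emph{J. Reine Angew. Math.} 568 (2004), 23--70.

\bibitem[NS]{NS} P. Ney and F. Spitzer, The Martin boundary for random walk, \emph{Trans. Amer. Math. Soc.} 121 (1966), 116--132.

\bibitem[VV]{VV} S. Vaes and R. Vergnioux, The boundary of universal discrete quantum groups, exactness, and factoriality, \emph{Duke Math. J.} 140 (2007), 35--84.

\end{thebibliography}

\end{document}
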